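\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{problem}{Problem}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ddbar}{\partial\overline\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\title{A Corner Obstacle for Smoothness\\ of Short Geodesics in the Space of K\"ahler Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Must two smooth K\"ahler potentials that are close enough be joined by a smooth geodesic? Hu showed that they need not be. We give a short proof, by the maximum principle, with an explicit example. The obstacle is a fractional power at the corner of a plane domain.
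\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(V,\omega_0)$ be a compact K\"ahler manifold of dimension $m$, and let
\[\HH=\{\varphi\in C^\infty(V)\mid \omega_0+\sqrt{-1}\ddbar\varphi>0\}\]
carry Mabuchi's Riemannian metric \cite{Mabuchi}. Regard a path $\Phi(t,\cdot)$, $0\le t\le1$, as a function on $\sS\times V$, where $\sS=\{\tau\in\C\mid 0\le\re\tau\le1\}$ and $t=\re\tau$. Write $\Omega_0$ for the pullback of $\omega_0$ to $\sS\times V$. By Semmes \cite{Semmes} and Donaldson \cite{Donaldson}, the search for a geodesic from $0$ to $\varphi$ takes the following form.

\begin{problem}\label{prob}
For $\varphi\in\HH$, find a function $\Phi$ on $\sS\times V$, independent of $\operatorname{Im}\tau$, with
\[(\Omega_0+\sqrt{-1}\ddbar\Phi)^{m+1}=0,\qquad \Omega_0+\sqrt{-1}\ddbar\Phi\ge0,\qquad \Phi(0,\cdot)=0,\qquad\Phi(1,\cdot)=\varphi.\]
\end{problem}

There is a unique $C^{1,1}$ solution, the {\bf weak geodesic}, by Chen \cite{Chen} and Chu--Tosatti--Weinkove \cite{CTW}. We call a solution of class $C^k$, $2\le k\le\infty$, a {\bf $C^k$ geodesic}. It is {\bf non-degenerate} if $\omega_0+\sqrt{-1}\ddbar\Phi(t,\cdot)>0$ for every $t$. Lempert--Vivas \cite{LV} and Darvas--Lempert \cite{DL} found endpoints for which the solution is not regular.

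\begin{notation}
The $C^B$ norm is written $|\cdot|_B$. We let $\TT=\C/2\pi(\Z+i\Z)$, with coordinate $z=x+iy$ and K\"ahler form $\omega_0=\frac12dx\wedge dy$. Functions on $\TT$ are treated as periodic functions on $\C$. The operators $\nabla$ and $\Delta$ act in $x,y$ only.
\end{notation}

Short geodesics behave better. Chen--Feldman--Hu \cite{CFH} proved that the geodesic is non-degenerate and $C^4$ when $|\varphi|_5$ is small. Nevertheless, no smallness condition makes it $C^\infty$.

\begin{theorem}[Hu, Example 1.1 of \cite{Hu}]\label{thm:Hu}
There are real analytic functions $\varphi_n$ on $\TT$ such that $|\varphi_n|_B\to0$ for every $B$, and no $\varphi_n$ is joined to $0$ by a non-degenerate $C^\infty$ geodesic.
\end{theorem}

Hu's proof follows the Taylor coefficients of a symmetric geodesic at a fixed point. It solves a nonlinear boundary value problem for the second order coefficients through the geometry of de Sitter space. It then diagonalizes the ODE systems for the higher coefficients and derives, by induction, a compatibility condition at a resonant order. For each $n$, one of two candidate endpoints must violate this condition.

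{\bf\flushleft Main Result:}
We prove Theorem \ref{thm:Hu} in the following explicit and stronger form, without deriving any equation for the Taylor coefficients of the geodesic.

\begin{example}\label{ex}
For an integer $n\ge7$, put
\begin{equation}\label{eq:g}
\lambda=\frac{\pi}{n+\frac12},\qquad \rho(x)=\Big(\frac{\sin x}{3}\Big)^{n+1},\qquad g(x)=\arsinh\big(\sin x\cdot\tan(\lambda-\rho(x))\big),
\end{equation}
and
\begin{equation}\label{eq:phi}
\varphi_n(x,y)=\frac{g(x)}{\cos g(x)}\big(\sin g(x)-\sin y\big)-\frac{g(x)^2}{2}.
\end{equation}
Then:

(1) $\varphi_n$ is real analytic on $\TT$, and $|\varphi_n|_B=O(1/n)$ for every fixed $B$;

(2) if $\Phi$ is a non-degenerate $C^2$ geodesic from $0$ to $\varphi_n$, and $0<t<1$, then $\Phi(t,\cdot)$ is not $C^{n+3}$ in any neighborhood of $0\in\TT$.
\end{example}

The idea is this. The function $u=\Phi+y^2/2$ is non-negative. It vanishes on the curve $y=0$ at time $0$, and on the curve $y=g(x)$ at time $1$. These two curves enclose a lune. At time $t$, the maximum principle makes $u$ vanish on the level set $\{h=t\}$ of the harmonic measure $h$ of the upper side of the lune. If $u(t,\cdot)$ were smooth, this level set would lie on a smooth curve through the corner. But the angle at the corner is $\lambda$, and $\pi/\lambda$ is not an integer.

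\begin{remark}
From \cite{Hu} we keep the choice of endpoint as a saddle of size $1/n$ with an exponentially small perturbation of high order. Darvas--Lempert \cite[Lemma 3.2]{DL} obtain their obstruction by applying the maximum principle along holomorphic strips. Riemann maps of plane domains appear as harmonic discs of Monge--Amp\`ere solutions in Ross--Witt Nystr\"om \cite{RWN}. Closest to Section \ref{sec:zero} is the work of Xiao--Yao \cite{XY}. They use boundary contact and harmonic measure to force a geodesic to agree with a time-independent lower bound, and so produce degenerate geodesics far from the small-data range. The exponent $\pi/\lambda$ at a corner is classical; see Lehman \cite{Lehman}. What we add is the use of a thin lune and its corner to obstruct the smoothness of short geodesics. Our proof of Example \ref{ex} does not rely on the results of these papers.
\end{remark}

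Section \ref{sec:zero} locates the zeros of $u$ for a general $g$ and arrives at Theorem \ref{thm:curve}. Section \ref{sec:construction} applies it to (\ref{eq:g}), which completes the proof. Appendix \ref{app} is a supplement, showing that (2) also holds for the weak geodesic with no assumption on it.

\section{Zero Sets along Geodesics}\label{sec:zero}

In this section $g$ is any smooth $2\pi$-periodic function with
\begin{equation}\label{eq:hyp}
|g|\le\tfrac12,\qquad g(0)=g(\pi)=0,\qquad g>0\ \text{ on }(0,\pi),
\end{equation}
and $\varphi$ is the right hand side of (\ref{eq:phi}). Let $\Phi$ be a non-degenerate $C^2$ geodesic from $0$ to $\varphi$, and define
\[u(t,z)=\Phi(t,z)+\frac{y^2}{2}\qquad\text{on }[0,1]\times\C.\]
Since $\omega_0=\sqrt{-1}\ddbar(y^2/2)$, the geodesic equation and non-degeneracy read
\begin{equation}\label{eq:geo}
u_{tt}\,\Delta u=|\nabla u_t|^2,\qquad \Delta u>0.
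\end{equation}

\subsection{A Lower Bound}\label{sub:lower}

At time $0$ we have $u=y^2/2$. At time $1$,
\[u=\frac{y^2-g^2}{2}+\frac{g}{\cos g}(\sin g-\sin y).\]
This function and its $y$-derivative vanish at $y=g(x)$, and it is convex in $y$ because $|g/\cos g|<1$. Hence
\begin{equation}\label{eq:ends}
u(0,\cdot)\ge0,\qquad u(1,\cdot)\ge0,\qquad u(0,x)=u(1,x+ig(x))=0\quad(x\in\R).
\end{equation}

For $\delta>0$, the function $u+\delta t(1-t)$ is periodic in $x$ and tends to $+\infty$ as $|y|\to\infty$, so it has a minimum. Suppose the minimum occurs at a point with $0<t<1$. The Hessian there is positive semi-definite, so
\[(u_{tt}-2\delta)u_{xx}\ge u_{tx}^2,\qquad (u_{tt}-2\delta)u_{yy}\ge u_{ty}^2.\]
Adding these and using the equation in (\ref{eq:geo}) gives $\Delta u\le0$, a contradiction. Thus the minimum occurs at $t=0$ or $t=1$. Letting $\delta\to0$, we obtain
\begin{equation}\label{eq:nonneg}
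u\ge0\qquad\text{on }[0,1]\times\C.
\end{equation}

\subsection{Harmonic Measure of the Lune}\label{sub:lune}

We use the maximum principle in the following standard form. {\it If $F$ is subharmonic and bounded above on a bounded plane domain $D$, and $\limsup F\le0$ at all but finitely many boundary points $p_j$, then $F\le0$.} (Apply the usual principle to $F+\delta\sum_j\log(|z-p_j|/\operatorname{diam}D)$ and let $\delta\to0$.)

\begin{notation}
The lune is the Jordan domain
\[L=\{x+iy\mid 0<x<\pi,\ 0<y<g(x)\}.\]
Its lower and upper sides are the arcs $y=0$ and $y=g(x)$, $0<x<\pi$. We let $h:L\to(0,1)$ be the harmonic function with boundary values $0$ on the lower side and $1$ on the upper side.
\end{notation}

Thus $h$ is the real part of a Riemann map from $L$ to the interior of $\sS$ that sends the two corners to the two ends of the strip.

Consider $F(z)=u(h(z),z)$ on $L$. By the chain rule and (\ref{eq:geo}),
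\[\Delta F=u_{tt}|\nabla h|^2+2\nabla u_t\cdot\nabla h+\Delta u\ \ge\ \frac{\big(|\nabla u_t|\,|\nabla h|-\Delta u\big)^2}{\Delta u}\ \ge\ 0.\]
Also $F$ is bounded, and by (\ref{eq:ends}) it tends to $0$ on both sides of $L$. So $F\le0$, and with (\ref{eq:nonneg}) this gives
\begin{equation}\label{eq:zero}
u(h(z),z)=0\qquad\text{for all }z\in L.
\end{equation}

Fix $t\in(0,1)$ and write $U=u(t,\cdot)$. Every vertical segment across $L$ meets the level set $\{h=t\}$, so this set accumulates at $0$. By (\ref{eq:nonneg}) and (\ref{eq:zero}), each of its points is a minimum of $U$. Therefore $U_x=U_y=0$ on $\{h=t\}$ and at $0$. Since $\Delta U(0)>0$, one of $U_{xx}(0)$ and $U_{yy}(0)$ is non-zero. The implicit function theorem, applied to $U_x$ or to $U_y$ accordingly, gives the result of this section.

\begin{theorem}\label{thm:curve}
Let $g$ satisfy (\ref{eq:hyp}), and let $\Phi$ be a non-degenerate $C^2$ geodesic from $0$ to $\varphi$. Suppose that $\Phi(t,\cdot)$ is $C^{k+1}$ near $0$, for some $t\in(0,1)$ and $k\ge1$. Then, near $0$, the set $\{h=t\}$ is contained in a one-dimensional $C^k$ submanifold passing through $0$.
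\end{theorem}

\section{Construction}\label{sec:construction}

We now take $g$ from (\ref{eq:g}) and prove Example \ref{ex}. For $n\ge7$ we have $0<\lambda-\rho<0.42$ and $\tan0.42<\frac12$, so (\ref{eq:hyp}) holds. We can write $\varphi_n=G(\lambda-\rho(x),x,y)$, where $G(s,x,y)$ is real analytic for $|s|\le0.42$, does not depend on $n$, and vanishes at $s=0$. Since $\lambda=O(1/n)$ and $|\rho|_B=O(n^B3^{-n})$, part (1) follows.

For part (2), we use the conformal coordinate
\[w=re^{i\theta}=\tan\frac z2=\frac{\sin x+i\sinh y}{\cos x+\cosh y},\]
which maps the strip $0<x<\pi$ onto the right half-plane and is also a coordinate near $z=0$. As $\tan\theta=\sinh y/\sin x$, the definition of $g$ says that
\[L=\{0<x<\pi,\ \ 0<\theta<\lambda-\rho(x)\}.\]
So the bounded harmonic function
\[v=\lambda h-\theta\]
equals $0$ on the lower side of $L$ and $\rho(x)>0$ on the upper side. In particular $v>0$ in $L$.

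Fix $t\in(0,1)$. Since $(n+\frac12)\lambda=\pi$, we can choose exponents with
\begin{equation}\label{eq:exp}
n<\mu<n+\tfrac12<\nu<n+1,\qquad \nu\lambda\,|t-\tfrac12|<\tfrac\pi2.
\end{equation}
We compare $v$ with the harmonic functions
\[b_s=r^s\cos\big(s(\theta-\tfrac\lambda2)\big),\qquad s=\mu,\ \nu.\]
Below, $c$ and $C$ are positive constants that may depend on $n$, $t$, $\mu$ and $\nu$.

{\it Upper bound.} Because $\mu\lambda<\pi$, we have $r^\mu\le Cb_\mu$ for $0\le\theta\le\lambda$. On the upper side of $L$ we have $r\ge\re w\ge\frac13\sin x$, so $v=\rho\le r^\mu$ there. Thus $v-Cb_\mu$ is bounded above in $L$ and non-positive on both sides, and the maximum principle gives
\begin{equation}\label{eq:upper}
v\le Cb_\mu\le Cr^\mu\qquad\text{in }L.
\end{equation}

{\it Lower bound.} Because $\nu\lambda>\pi$ and $\rho(0)=0$, the sector
\[\Sigma=\big\{0<r\le r_0,\ \ |\theta-\tfrac\lambda2|\le\tfrac{\pi}{2\nu}\big\}\]
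lies in $L$ when $r_0$ is small. The function $b_\nu$ vanishes on the two straight edges of $\Sigma$, and $v$ has a positive minimum on the circular edge. The maximum principle gives
\begin{equation}\label{eq:lower}
v\ge c\,b_\nu\qquad\text{in }\Sigma.
\end{equation}

Now take a sequence of points of $\{h=t\}$ tending to $0$. At these points $\theta=\lambda t-v$, and $v\to0$ by (\ref{eq:upper}). By the last condition in (\ref{eq:exp}), the points eventually lie in $\Sigma$ and satisfy $b_\nu\ge cr^\nu$. Hence $cr^\nu\le v\le Cr^\mu$ along the sequence. In the rotated coordinate $\xi+i\eta=e^{-i\lambda t}w$, the points are $re^{-iv}$. So, far enough along the sequence, $\xi>0$ and
\begin{equation}\label{eq:contact}
c\,\xi^{\nu+1}\le|\eta|\le C\xi^{\mu+1}.
\end{equation}

Suppose that $\Phi(t,\cdot)$ is $C^{n+3}$ near $0$. By Theorem \ref{thm:curve}, the points eventually lie on a $C^{n+2}$ curve through $0$. By (\ref{eq:contact}) this curve is tangent to the $\xi$-axis, so it is locally a graph $\eta=f(\xi)$ with $f\in C^{n+2}$. Since $\mu+1>n+1$, the upper bound in (\ref{eq:contact}) forces $f(0)=f'(0)=\dots=f^{(n+1)}(0)=0$. Then $f=O(\xi^{n+2})$. This contradicts the lower bound, because $\nu+1<n+2$.

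This proves Example \ref{ex}. By part (1), $\varphi_n\in\HH$ for all large $n$, and Theorem \ref{thm:Hu} follows. \qed

\appendix
\section{The Weak Geodesic}\label{app}

This appendix is not needed for Theorem \ref{thm:Hu}. It uses the standard description of the weak geodesic $\Phi$ from $0$ to $\varphi$ as the upper envelope of subgeodesics (Berndtsson \cite{Berndtsson}; see \cite[Lemma 2.1]{Darvas}). We need only the following consequences. The function $\Phi$ is continuous and $\Omega_0$-plurisubharmonic. If $\psi\in C^0(\TT)$ satisfies $1+\Delta\psi\ge0$ as a distribution and $\psi\le\min(0,\varphi)$, then $\Phi(t,\cdot)\ge\psi$ for all $t$.

\begin{theorem}
Let $n$ be large, and let $\Phi$ be the weak geodesic from $0$ to $\varphi_n$. For every $t\in(0,1)$, the function $\Phi(t,\cdot)$ is not $C^{n+3}$ in any neighborhood of $0\in\TT$.
\end{theorem}

\begin{proof}
Let $q$ be either $y^2/2$ or $|z|^2/4$. In both cases $q\ge0$, $\Delta q=1$, and $\varphi_n+q\ge0$ on $\C$. For $y^2/2$ the last inequality is (\ref{eq:ends}). For $|z|^2/4$ it holds because $\varphi_n$ and $\nabla\varphi_n$ vanish at $0$ and $|\varphi_n|_2$ is small. The periodic function
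\[\psi(z)=\max_{p\in2\pi(\Z+i\Z)}\big(-q(z-p)\big)\]
is locally a maximum of finitely many functions with Laplacian $-1$, and $\psi\le\min(0,\varphi_n)$. Hence $\Phi\ge\psi\ge-q$. For $u=\Phi+y^2/2$, the two choices of $q$ give
\begin{equation}\label{eq:weak}
u\ge0,\qquad u(t,iy)\ge y^2/4.
\end{equation}

The function $u(\re\tau,z)$ is plurisubharmonic, and $h$ is the real part of a holomorphic function. So $u(h(z),z)$ is subharmonic on $L$, and (\ref{eq:zero}) follows as before.

If $U=u(t,\cdot)$ were $C^{n+3}$ near $0$, then $U$ and $\nabla U$ would vanish at $0$ and at the nearby points of $\{h=t\}$. By (\ref{eq:weak}), $U_{yy}(0)\ge\frac12$. So $\{U_y=0\}$ would be a $C^{n+2}$ curve containing $\{h=t\}$ near $0$, which Section \ref{sec:construction} shows to be impossible.
\end{proof}

\end{document}
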